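\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defnA}[thmA]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Rep}{\mathrm{Rep}}
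\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Pres}{\mathrm{Pr}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Curv}{\mathsf{Curv}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\RM}{\mathbb{R}\overline{\mathcal{M}}}
\newcommand{\dn}{{\downarrow}}

\title{Categorified Gromov--Witten theory in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the categorified Gromov--Witten theory of a smooth projective variety $X$ in all genera.
It is a symmetric monoidal functor that sends stable curves to functors between stable $\infty$-categories, naturally in families, and its kernels come from the derived stacks of stable maps.
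The action constructed by Mann--Robalo is confined to genus zero and is only lax.
Ours satisfies the gluing axioms up to coherent equivalence, at separating and non-separating nodes alike.
To achieve this we replace $\QCoh(X)$ by the modules over a monad built from two-pointed rational curves.

The main tool is the notion of an \emph{equifibered} map, due to Barkan--Steinebrunner.
We show that stable maps are equifibered over stable curves, and that an equifibered map satisfying a descent condition can be linearized to a symmetric monoidal functor.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Historical context}
Gromov--Witten theory makes the cohomology of a smooth projective variety $X$ into an algebra over the homology of the moduli stacks $\Mb_{g,n}$ \cite{KM94}.
Givental and Lee lifted this structure to $K$-theory \cite{Giv00,Lee04}.
The virtual structure sheaves they use come from the structure sheaves of derived stacks $\RM_{g,n}(X,\beta)$ of stable maps \cite{STV15}.
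This suggests a further lift, proposed by Manin and To\"en (see the introduction of \cite{MR18}): the moduli of curves should act on the derived category of $X$.

Mann and Robalo \cite{MR18} constructed such an action in genus zero.
Two problems remain.
The first is to treat curves of higher genus.
Their main tool, the brane action of To\"en \cite{Toe13}, takes an $\infty$-operad as its input, so it only sees curves glued along trees.
The second is that their action is lax.
The operation of a glued curve is related to the composite of the operations of its pieces by a map that need not be invertible.
In this paper we solve both problems.

\subsubsection*{Curves as morphisms}
Barkan and Steinebrunner \cite{BS22} describe an $\infty$-properad through the symmetric monoidal $\infty$-category that it generates, so that an algebra is just a symmetric monoidal functor.
The combinatorics of graphs is replaced by the following condition, which makes sense in any $\infty$-topos.

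\begin{defnA}[Barkan--Steinebrunner]\label{defnA:eqf}
A map $q\colon P\to B$ of commutative monoids is \emph{equifibered} if for every finite set $I$ the following square is cartesian:
\[
\begin{tikzcd}
P^I \ar[r,"+"] \ar[d,"q^I"'] & P \ar[d,"q"]\\
B^I \ar[r,"+"] & B.
\end{tikzcd}
\]
\end{defnA}

We apply this to algebraic curves.
A possibly disconnected curve $C$ with incoming markings $A$ and outgoing markings $A'$ is a cospan $A\to C\leftarrow A'$.
Composition is pushout and addition is disjoint union.
We also allow a component of $C$ to be a single point with two markings; these \emph{strands} provide identities and dualities.
Stable curves then form a commutative monoid $\Stab$ in simplicial derived stacks, whose $n$-simplices are composable strings of $n$ cospans.
For an affine derived scheme $S$ we write $\Stab(S)$ for the symmetric monoidal $\infty$-category generated by its $S$-points.
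Working with cospans over $X$ gives a second commutative monoid $\Stab^X$, whose $1$-simplices are stable maps.

\begin{thmA}[\ref{prop:stab} and \ref{prop:conduche}]\label{thmA:lax}
Stabilization defines a map $q\colon \Stab^X\to\Stab$ of commutative monoids in simplicial derived stacks.
It is an equifibered, integrable and Conduch\'e relative category.
\end{thmA}

The last three terms are explained in Definition~\ref{defn:conditions}.
A category over a base is the unstraightened form of a lax action of the base by correspondences.
Thus Theorem~\ref{thmA:lax} gives a coherent lax action of stable curves of all genera on $X$.
Integrability is a finiteness condition, and the Conduch\'e condition controls the failure of the action to be strong.

\subsubsection*{The categorified theory}
The reason for this failure is well known.
A node of the stabilized curve may come from a chain of rational curves, and such a chain can be cut in several places.
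From the present point of view these chains are the morphisms of $\Stab^X$ that lie over an identity.
So the fiber of $q$ over a marked point is a category whose stack of objects is $X$, and it is natural to let curves act on its representations.

Write $\Pres_S$ for the $\infty$-category of presentable $\QCoh(S)$-linear $\infty$-categories.
Write $f_\sharp$ for the left adjoint of $f^*$.
For the proper maps that occur below it is given on perfect complexes by $f_\sharp F=(f_*F^\vee)^\vee$.

\begin{thmA}[\S\ref{subsec:main}]\label{thmA:main}
Let $X$ be a smooth projective complex variety.
There is a compactly generated $\bbC$-linear stable $\infty$-category $\calQ(X)$ and there are symmetric monoidal functors
\[
\calZ\colon \Stab(S)\longrightarrow \Pres_S,
\]
natural in the affine derived scheme $S$, with the following properties.
\begin{enumerate}
\item The value of $\calZ$ on one marked point is $\calQ(X)\otimes\QCoh(S)$.
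There is a monadic adjunction $L\colon\QCoh(X)\rightleftarrows\calQ(X):\!U$ with
\[
UL\simeq \id\oplus\bigoplus_{\beta\neq0}(\ev_2)_\sharp\,\ev_1^*,
\]
where $\ev_1,\ev_2\colon\RM_{0,2}(X,\beta)\to X$ are the evaluation maps.
\item For a connected stable curve $C$ of genus $g$ over $S$ with $a$ inputs and $b$ outputs,
\[
U\circ\calZ(C)\circ L\simeq\bigoplus_\beta(\ev_{\rm out})_\sharp\,\ev_{\rm in}^*\colon\ \QCoh(X^a\times S)\longrightarrow\QCoh(X^b\times S),
\]
where the evaluation maps are defined on $\RM_{g,a+b}(X,\beta)\times_{\Mb_{g,a+b}}S$.
\end{enumerate}
\end{thmA}

If $X$ contains no rational curves, then $\calQ(X)=\QCoh(X)$.
In general, evaluating $\calZ$ on strands and on universal curves gives the familiar form of the axioms.

\begin{corA}[\S\ref{subsec:main}]\label{corA:cohft}
The $\infty$-category $\calQ(X)$ is self-dual, with a $\Sigma_2$-invariant copairing $\gamma\in\calQ(X)^{\otimes2}$.
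For $2g-2+n>0$ there are $\Sigma_n$-equivariant functors $\calZ_{g,n}\colon\calQ(X)^{\otimes n}\to\QCoh(\Mb_{g,n})$ such that, for perfect complexes $F_i$ on $X$,
\[
\calZ_{g,n}(LF_1,\dots,LF_n)\simeq\bigoplus_\beta\Big(\st_*\big(\ev_1^*F_1^\vee\otimes\dots\otimes\ev_n^*F_n^\vee\big)\Big)^\vee,
\]
where $\st\colon\RM_{g,n}(X,\beta)\to\Mb_{g,n}$.
For the separating and non-separating clutching maps $\xi$ and $\rho$ there are equivalences
\[
\xi^*\calZ_{g,n}\simeq(\calZ_{g_1,n_1+1}\boxtimes\calZ_{g_2,n_2+1})(-\otimes\gamma)
\qquad\text{and}\qquad
\rho^*\calZ_{g,n}\simeq\calZ_{g-1,n+2}(-\otimes\gamma).
\]
\end{corA}

Up to duals, the summands in the first formula are the complexes whose classes define quantum $K$-theory.
Note that the gluing formulas have no correction terms.

\subsubsection*{Linearizing equifibered maps}
It is observed in \cite[\S2.2]{BS22} that a symmetric monoidal cocartesian fibration straightens to a \emph{strong} monoidal functor exactly when it is equifibered.
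The map $q$ is not a cocartesian fibration, but it behaves like one after passing to representations.
The following general statement reduces Theorem~\ref{thmA:main} to Theorem~\ref{thmA:lax}.

\begin{thmA}[\ref{thm:linearize}]\label{thmA:linearize}
Let $q\colon P\to B$ be an equifibered, integrable and Conduch\'e relative category.
Then sending an object $b$ to the representations of the fiber $P_b$ extends to symmetric monoidal functors $B(S)\to\Pres_S$, natural in $S$.
\end{thmA}

\subsubsection*{Relation to earlier work}
Brane actions were extended to coloured operads by Kern \cite{Ker21}, who applied them to orbifolds in genus zero, and by Pourcelot \cite{Pou23}.
We do not use brane actions.
The construction of $\Stab^X$ is instead modelled on the treatment of tangential structures through cospans in \cite[\S3.1]{BS22}.

Porta--Yu \cite{PY20} prove the geometric relations between derived stacks of stable maps in all genera, including the relation for gluing along a node.
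The inclusion--exclusion argument behind that relation is due to Givental and Lee \cite{Giv00,Lee04}, and Proposition~\ref{prop:conduche} is a version of it for arbitrary systems of cuts.
To our knowledge these relations have not been assembled into a coherent action in positive genus, nor into a strong action in any genus.

Theorem~\ref{thmA:linearize} is a linear and monoidal analogue, internal to stacks, of the classification of exponentiable fibrations by profunctors \cite{AF20}.
The pushforwards in \S\ref{sec:rep} are instances of internal Kan extensions \cite{MW24}; we prove what we need directly.

\subsubsection*{Outlook}
There are three points that we do not address.
\begin{itemize}
\item \textbf{Novikov variables:} We sum over all classes $\beta$, which causes no problems in a presentable $\infty$-category. We do not construct a graded refinement of $\calZ$.
\item \textbf{Units:} We do not allow one-pointed rational components, so we prove no axiom for forgetting a marking.
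\item \textbf{Comparison:} In genus zero our correspondences are those of \cite{MR18}, but we do not compare the two systems of higher coherences.
\end{itemize}

\subsubsection*{Conventions}
Let $\Aff$ denote the $\infty$-category of affine derived schemes almost of finite type over $\bbC$.
A \emph{stack} is an \'etale sheaf of spaces on $\Aff$.
All fiber products and all functors on quasi-coherent sheaves are derived.
For a simplicial space $K$ we write $\ac(K)$ for the associated $\infty$-category, so that $\ac$ is left adjoint to the nerve.
This functor preserves finite products \cite{Rez01}.
Hence a commutative monoid $B$ in simplicial stacks gives symmetric monoidal $\infty$-categories $B(S):=\ac(B_\bullet(S))$.

\section{Representations of category objects}\label{sec:rep}

In this section we define representations of a category internal to stacks and give a formula for the free ones.

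\subsection{Integrable maps}

\subsubsection*{Recollection on proper pushforward}
Let $f\colon V\to T$ be a proper map of finite Tor-amplitude from a derived Deligne--Mumford stack to $T\in\Aff$.
We use the following facts.
\begin{enumerate}
\item[(a)] $\QCoh(V)$ is generated under colimits by perfect complexes. See \cite[\S5]{Toe12} and \cite[\S9]{HR17}.
\item[(b)] Since we are in characteristic zero, $f_*$ has finite cohomological dimension, preserves colimits, and satisfies base change and the projection formula \cite[\S1.4]{DG13}.
\item[(c)] $f_*$ preserves perfect complexes. Indeed, the pushforward is almost perfect by properness and has finite Tor-amplitude by (b).
\end{enumerate}

\begin{defn}
A map of stacks $V\to Z$ is \emph{integrable} if $V$ is a disjoint union of stacks $V_\alpha$ such that, for every affine $T\to Z$, each $V_\alpha\times_ZT$ is a derived Deligne--Mumford stack that is proper and of finite Tor-amplitude over $T$.
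\end{defn}

Integrable maps are closed under composition and base change.

\begin{lem}\label{lem:sharp}
If $f\colon V\to Z$ is integrable, then $f^*$ has a left adjoint $f_\sharp$.
It commutes with arbitrary base change and satisfies the projection formula $f_\sharp(F\otimes f^*G)\simeq f_\sharp F\otimes G$.
\end{lem}
\begin{proof}
Suppose first that $Z$ is affine and that $V$ consists of a single piece.
For $F$ perfect, (b) and (c) give
\[
\Map(F,f^*G)\simeq\Map(\calO_Z,f_*(F^\vee)\otimes G)\simeq\Map((f_*F^\vee)^\vee,G).
\]
So the left adjoint is defined on perfect complexes, and hence everywhere by (a).
The base change map along a map of affines compares two colimit-preserving functors.
On perfect complexes it is dual to the base change map for $f_*$, so it is an equivalence.
The projection formula can be checked on the generator $G=\calO_Z$, where it is trivial.
If $V$ has several pieces we take the direct sum of their pushforwards.

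For general $Z$ the functor $f^*$ is the limit, over all affine $T\to Z$, of the functors $f_T^*$.
Their left adjoints commute with the transition functors, so they assemble into a left adjoint of $f^*$ that commutes with restriction to each $T$ \cite[Corollary 4.7.4.18]{HA}.
Both remaining assertions can then be checked on affines.
\end{proof}

In particular, for integrable maps $f$ and $f'$ over $S$ we have the K\"unneth formula $(f\times_Sf')_\sharp(F\boxtimes F')\simeq f_\sharp F\boxtimes f'_\sharp F'$.

\subsection{Representations and left fibrations}

\begin{defn}
For a simplicial stack $Y$ let $\Rep(Y)$ be the $\infty$-category of natural transformations from $T\mapsto\ac(Y_\bullet(T))$ to $T\mapsto\QCoh(T)$.
\end{defn}

This is a small limit of $\infty$-categories of the form $\Fun(\ac(Y_\bullet(T)),\QCoh(T'))$.
It is therefore stable and presentably symmetric monoidal, and it is contravariantly functorial in $Y$.
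For a constant simplicial stack $V$ we have $\Rep(V)=\QCoh(V)$.

\begin{obs}\label{obs:sections}
Call a map $\varphi\colon[m]\to[n]$ \emph{based} if $\varphi(0)=0$.
For a simplicial space $K$ let $\el(K)\to\Delta^\op$ be the corresponding left fibration.
The first vertex functor $\el(K)\to\ac(K)$ is the localization at the arrows lying over based maps.
For $K=\Delta^n$ this is dual to a case of \cite[Proposition 7.3.15]{Cis19}, and the general case follows because both sides preserve colimits in $K$.

So $\Rep(Y)$ is a full subcategory of the natural transformations $\el(Y)\to\QCoh$.
By \cite[\S7]{GHN17} these are the sections of the cartesian fibration over $\Delta^\op$ with fibers $\QCoh(Y_n)$.
A section consists of objects $F_n\in\QCoh(Y_n)$ and coherent maps $F_n\to Y(\varphi)^*F_m$.
It is a representation if and only if this map is an equivalence for all based $\varphi$.
In particular the functor
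\[
U\colon\Rep(Y)\longrightarrow\QCoh(Y_0),\qquad F\longmapsto F_0
\]
is conservative, symmetric monoidal and colimit-preserving.
\end{obs}

\begin{defn}
A map $p\colon Q\to Y$ of simplicial stacks is an \emph{integrable left fibration} if $p_0$ is integrable and the first vertex induces equivalences $Q_n\simeq Q_0\times_{Y_0}Y_n$.
\end{defn}

\begin{lem}\label{lem:lfib}
For an integrable left fibration $p\colon Q\to Y$ the functor $p^*\colon\Rep(Y)\to\Rep(Q)$ has a left adjoint $p_\sharp$, and $Up_\sharp\simeq(p_0)_\sharp U$.
It commutes with base change along any map $Y'\to Y$ and satisfies the K\"unneth formula.
\end{lem}
\begin{proof}
Each $p_n$ is integrable.
So $p^*$ is a map of cartesian fibrations over $\Delta^\op$ with fiberwise left adjoints, and it has a left adjoint relative to $\Delta^\op$ \cite[Proposition 7.3.2.6]{HA}.
On sections this sends $G$ to $((p_n)_\sharp G_n)_n$, with structure maps
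\[
(p_n)_\sharp G_n\longrightarrow(p_n)_\sharp Q(\varphi)^*G_m\longrightarrow Y(\varphi)^*(p_m)_\sharp G_m.
\]
Suppose that $\varphi$ is based and $G$ is a representation.
Then the first map is an equivalence.
So is the second, by Lemma~\ref{lem:sharp}, since the naturality square of $p$ at $\varphi$ is cartesian.
Hence the adjunction restricts to representations.
The last two assertions can be checked after applying $U$, where they follow from Lemma~\ref{lem:sharp}.
\end{proof}

\begin{notation}\label{not:bracket}
Suppose we are given an integrable left fibration $p\colon Q\to Y$, a map $v\colon Q\to V$ to a constant simplicial stack, and $F\in\QCoh(V)$.
We write
\[
\langle Q,F\rangle:=p_\sharp v^*F\in\Rep(Y).
\]
This object corepresents $G\mapsto\Map(v^*F,p^*G)$, so it is covariantly functorial in $Q$ over $Y\times V$.
The equivalence $(p_0)_\sharp v_0^*F\simeq U\langle Q,F\rangle$ is natural in $Q$, as it is obtained by restricting the universal map to $Q_0$.
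\end{notation}

\subsection{Free representations}

A \emph{category object} is a simplicial stack $Y$ that satisfies the Segal condition.
We write $s,t\colon Y_1\to Y_0$ for its source and target maps.
We call $Y$ \emph{integrable} if $t$ is integrable and $Y_0$ is a quasi-compact separated derived scheme.

For a map $a\colon V\to Y_0$ define the comma object $V\dn Y$ by
\[
(V\dn Y)_n=V\times_{Y_0}Y_{1+n},
\]
using the first vertex of $Y_{1+n}$.
It has a projection $v$ to $V$, and deleting the first vertex gives a map $p$ to $Y$.
Identity morphisms give a section $i\colon V\to V\dn Y$ of $v$.

\begin{lem}\label{lem:free}
Let $Y$ be an integrable category object and let $a\colon V\to Y_0$ be integrable.
Then $p$ is an integrable left fibration, and restriction along $i$ induces an equivalence
\[
\Map(\langle V\dn Y,F\rangle,G)\simeq\Map(F,a^*UG).
\]
In particular $U$ has a left adjoint $L=\langle Y_0\dn Y,-\rangle$.
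We have $UL\simeq t_\sharp s^*$ and $\langle V\dn Y,F\rangle\simeq L(a_\sharp F)$.
\end{lem}
\begin{proof}
The Segal condition says that $(V\dn Y)_n\simeq(V\times_{Y_0}Y_1)\times_{Y_0}Y_n$.
The map $p_0$ is a base change of $a$ followed by $t$, so it is integrable.

Define a simplicial homotopy $\Delta^1\times(V\dn Y)\to V\dn Y$ from $iv$ to the identity as follows.
Given $\alpha\colon[n]\to[1]$ and a simplex $y_{-1}\to y_0\to\dots\to y_n$, replace $y_j$ by $y_{-1}$ whenever $\alpha(j)=0$.
This homotopy lies over $V$ and is constant on $i$.
Since $\ac$ preserves products, it induces the counit of an adjunction $v^*\dashv i^*$ on representations.
Thus $\Map(v^*F,p^*G)\simeq\Map(F,i^*p^*G)$, and $i^*p^*G=a^*UG$.
The formula for $UL$ follows from Lemma~\ref{lem:lfib}.
\end{proof}

As $U$ is conservative and preserves colimits, the adjunction $L\dashv U$ is monadic.
Moreover $\Rep(Y)$ is compactly generated by the objects $LF$ with $F$ perfect.

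\begin{lem}\label{lem:kunneth}
Let $Y$ and $Y'$ be integrable category objects over $S\in\Aff$.
Then the external product is an equivalence
\[
\Rep(Y)\otimes_{\QCoh(S)}\Rep(Y')\simeq\Rep(Y\times_SY').
\]
In particular $\Rep(Y)\otimes_{\QCoh(S)}\QCoh(S')\simeq\Rep(Y\times_SS')$ for every $S'\to S$ in $\Aff$.
\end{lem}
\begin{proof}
Write $R=\calO(S)$.
The source is compactly generated by the objects $LF\otimes LF'$ with $F$ and $F'$ perfect, and mapping complexes between these are tensor products over $R$.
Comma objects commute with products, so $LF\boxtimes LF'\simeq L(F\boxtimes F')$ by Lemma~\ref{lem:lfib}, compatibly with the units.
The complexes $F\boxtimes F'$ generate $\QCoh(Y_0\times_SY'_0)$ \cite[\S3]{BFN10}.
Hence the functor sends compact generators to compact generators.
On mapping complexes it is the map
\[
\Hom(F,UG)\otimes_R\Hom(F',UG')\longrightarrow\Hom(F\boxtimes F',UG\boxtimes UG')
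\]
for free representations $G$ and $G'$.
This is an equivalence by the K\"unneth formula for quasi-compact separated derived schemes.
\end{proof}

\section{Linearizing equifibered maps}

In this section we prove Theorem~\ref{thmA:linearize}.
Let $\calX$ denote the $\infty$-topos of simplicial stacks.
Given a map $q\colon P\to B$ in $\calX$ and a simplex $\sigma\in B_n(S)$, we write
\[
P_\sigma:=P\times_B(\Delta^n\times S).
\]

\subsection{Conditions on a map of simplicial stacks}

\subsubsection*{The terminal equifibered map}
Equifiberedness says that the fiber over a sum is the product of the fibers.
We need a coherent form of this statement.

\begin{lem}\label{lem:classify}
Let $q\colon P\to B$ be an equifibered map of commutative monoids in $\calX$.
Then pullback of $q$ refines to a map of commutative monoids
\[
\Map(c,B)\longrightarrow(\calX_{/c})^\simeq,
\]
natural in $c\in\calX$, where the target carries the cartesian product.
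\end{lem}
\begin{proof}
Let $\calU$ be the sheaf $c\mapsto(\calX_{/c})^\simeq$ and let $\calU_*$ be the sheaf of objects equipped with a section.
(We suppress the choice of a sufficiently large cardinal.)
Let $\mathrm{Cart}$ be the $\infty$-category whose objects are maps in $\calX$ and whose morphisms are cartesian squares.
Then $\calU_*\to\calU$ is terminal in $\mathrm{Cart}$ \cite[\S6.1.6]{HTT}.

Products of maps make $\mathrm{Cart}$ symmetric monoidal, and a commutative algebra in it is the same as an equifibered map of commutative monoids.
The cartesian product makes $\calU_*\to\calU$ such an algebra, because a section of a product is a tuple of sections.
Its underlying object is terminal, so it is a terminal commutative algebra \cite[Corollary 3.2.2.5]{HA}.
The unique algebra map from $q$ contains the desired map $B\to\calU$.
\end{proof}

\subsubsection*{The Conduch\'e condition}
For $r\geq-1$ identify $[r+2]$ with the join $[0]\star[r]\star[0]$.
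Collapsing the three join factors gives a map $[r+2]\to[2]$.
We obtain an augmented simplicial stack
\[
W_r(q):=P_{r+2}\times_{B_{r+2}}B_2,\qquad r\geq-1.
\]
A point of $W_{-1}(q)$ is a morphism of $P$ together with a factorization of its image in $B$.
The fiber of $W_\bullet(q)$ over it is the nerve of the category of lifts of this factorization.

\begin{defn}\label{defn:conditions}
A map $q\colon P\to B$ of simplicial stacks is
\begin{enumerate}
\item a \emph{relative category} if every $P_\sigma$ is a category object;
\item \emph{integrable} if $P_1\to B_1$ is integrable and $P_0\to B_0$ is schematic, smooth and proper;
\item \emph{Conduch\'e} if for every affine $T\to W_{-1}(q)$ the following functor is fully faithful:
\[
\QCoh(T)\longrightarrow\Tot\,\QCoh\big(W_\bullet(q)\times_{W_{-1}(q)}T\big).
\]
\end{enumerate}
\end{defn}

Fully faithful functors are closed under limits.
So if (3) holds, then it holds for every stack $T$ over $W_{-1}(q)$.
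Note that we do not ask $B$ to satisfy the Segal condition.

\subsection{Representations generated at the first vertex}

Fix an integrable relative category $q$ and a simplex $\sigma\in B_n(S)$.
Write $V_i$ for the fiber of $P_0\to B_0$ over the $i$th vertex of $\sigma$, and $H_{ij}$ for the fiber of $P_1\to B_1$ over the edge $i\leq j$.
The stacks of objects and morphisms of $P_\sigma$ are $\coprod V_i$ and $\coprod H_{ij}$.

The target map factors as $H_{ij}\to H_{ij}\times_SV_j\to V_j$.
The first map is a base change of the diagonal of the smooth separated $S$-scheme $V_j$.
The second is a base change of $P_1\to B_1$.
Both are integrable, so $P_\sigma$ is an integrable category object.

\begin{defn}
For $F\in\QCoh(V_0)$ put $L_\sigma F:=\langle V_0\dn P_\sigma,F\rangle$.
Let $\calZ(\sigma)\subset\Rep(P_\sigma)$ be the full subcategory generated under colimits by these objects.
\end{defn}

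This subcategory is stable.
It is a $\QCoh(S)$-submodule because $\QCoh(S)$ is generated by its unit.
For $n=0$ it is all of $\Rep(P_\sigma)$.

\begin{lem}\label{lem:based}
The subcategories $\calZ(\sigma)$ have the following properties.
\begin{enumerate}
\item They are preserved by pullback along any $S'\to S$ in $\Aff$.
\item For a based map $\varphi\colon[m]\to[n]$, restriction gives an equivalence $\calZ(\sigma)\simeq\calZ(\varphi^*\sigma)$.
\item Suppose $q$ is an equifibered map of commutative monoids. For every finite family $(\sigma_i)$ in $B_n(S)$, the external product sends $\prod_i\calZ(\sigma_i)$ into $\calZ(\sum_i\sigma_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $0\in[n]$ is initial, the comma object $V_0\dn P_\sigma$ is compatible with base change in $S$, with restriction along based maps, and with finite products over $\Delta^n\times S$.
In case (3) the product of the $P_{\sigma_i}$ over $\Delta^n\times S$ is $P_{\sum\sigma_i}$, by equifiberedness.
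By Lemma~\ref{lem:lfib} each of the functors in question therefore sends generators to generators.
They preserve colimits in each variable, so they preserve the subcategories.

It remains to prove that the functor in (2) is an equivalence.
By two-out-of-three we may assume $m=0$.
Let $j^*$ denote restriction to the fiber over the first vertex.
For all $G\in\Rep(P_\sigma)$ the map
\[
\Map(L_\sigma F,G)\longrightarrow\Map(j^*L_\sigma F,j^*G)
\]
is an equivalence, as Lemma~\ref{lem:free} identifies both sides compatibly with $\Map(F,UG|_{V_0})$.
Passing to colimits, $j^*$ is fully faithful on $\calZ(\sigma)$.
Its image is closed under colimits and contains the free representations, so it is essentially surjective.
\end{proof}

The next proposition is the only place where we use the Conduch\'e condition.

\begin{prop}\label{prop:restrict}
If $q$ is Conduch\'e, then restriction along any $\varphi\colon[m]\to[n]$ sends $\calZ(\sigma)$ into $\calZ(\varphi^*\sigma)$.
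\end{prop}
\begin{proof}
By Lemma~\ref{lem:based} we may assume that $\varphi$ is the inclusion of $\{k,\dots,n\}$.
Put $\tau=\varphi^*\sigma$.
We resolve the restriction of $L_\sigma F$ by generators of $\calZ(\tau)$.

For $r\geq-1$ let $Q^{(r)}$ be the simplicial stack whose $d$-simplices are the simplices
\[
x\to y_0\to\dots\to y_r\to z_0\to\dots\to z_d
\]
of $P_\sigma$ in which $x$ lies over $0$, each $y_i$ lies over $k$, and each $z_i$ lies over $\{k,\dots,n\}$.
By functoriality of the join, $Q^{(\bullet)}$ is an augmented simplicial object over $P_\tau\times V_0$.

The object $Q^{(-1)}$ is the pullback of $V_0\dn P_\sigma$ to $P_\tau$.
So $\langle Q^{(-1)},F\rangle$ is the restriction of $L_\sigma F$.
For $r\geq0$ the Segal condition gives $Q^{(r)}\simeq E_r\dn P_\tau$, where $E_r$ is the stack of simplices $x\to y_0\to\dots\to y_r$.
The last vertex map $a\colon E_r\to V_k$ is a composite of base changes of target maps, so it is integrable.
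Lemma~\ref{lem:free} now gives
\[
\langle Q^{(r)},F\rangle\simeq L_\tau\big(a_\sharp(F|_{E_r})\big)\in\calZ(\tau).
\]

It therefore suffices to show that $\langle Q^{(\bullet)},F\rangle$ is a colimit diagram.
This can be checked after applying $U$ and restricting to $V_l$, for each $l\geq k$.
The part of $Q^{(\bullet)}_0$ lying over $V_l$ is
\[
W'_\bullet:=W_\bullet(q)\times_{B_2}S,
\]
formed with respect to the possibly degenerate $2$-simplex $(0,k,l)$ of $\sigma$.
By Notation~\ref{not:bracket}, mapping our diagram into $G\in\QCoh(V_l)$ yields the coaugmented cosimplicial space $\Map(F|_{W'_\bullet},G|_{W'_\bullet})$.
This is a limit diagram because $\QCoh(W'_{-1})\to\Tot\,\QCoh(W'_\bullet)$ is fully faithful.
\end{proof}

\subsection{The linearization theorem}

\begin{thm}\label{thm:linearize}
Let $q\colon P\to B$ be an equifibered map of commutative monoids in simplicial stacks.
Suppose that $q$ is an integrable and Conduch\'e relative category.
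Then there are symmetric monoidal functors $\calZ\colon B(S)\to\Pres_S$, natural in $S\in\Aff$, such that:
\begin{enumerate}
\item for $b\in B_0(S)$ we have $\calZ(b)=\Rep(P_b)$;
\item for $f\in B_1(S)$, with associated correspondence $V_0\xleftarrow{s}H_{01}\xrightarrow{t}V_1$, we have $U\circ\calZ(f)\circ L\simeq t_\sharp s^*$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $B^\otimes$ and $\Pres^\otimes$ be the cocartesian fibrations over $\Aff^\op\times\Fin_*$ classified by $S\mapsto B(S)$ and $S\mapsto\Pres_S$.
We have to construct a map between them that preserves cocartesian edges.
Let $\calJ\to\Delta^\op\times\Aff^\op\times\Fin_*$ be the left fibration classified by $([n],S,I_+)\mapsto B_n(S)^I$.

\emph{Step 1: all representations.}
Let $\calD\to\Delta^\op\times\Aff^\op$ be the cocartesian fibration with fibers $(\calX_{/\Delta^n\times S})^\op$.
Let $\calA\to\Aff^\op$ be the one with fibers $\mathrm{CAlg}(\Pres_S)$.
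Both have fiberwise finite coproducts, preserved by transport.
Write $\calD^\otimes$ and $\calA^\otimes$ for the resulting families of cocartesian monoidal structures.

Sending $Y\to\Delta^n\times S$ to $\QCoh(S)\to\Rep(Y)$ is a functor $\calD\to\calA$ over $\Aff^\op$.
The construction of cocartesian $\infty$-operads is natural for all functors \cite[\S2.4.3]{HA}, so it induces $\calD^\otimes\to\calA^\otimes$.
Coproducts of commutative algebras are tensor products, which gives a forgetful map $\calA^\otimes\to\Pres^\otimes$.
Finally, Lemma~\ref{lem:classify} gives a map $\calJ\to\calD^\otimes$.
The composite
\[
\calJ\longrightarrow\calD^\otimes\longrightarrow\calA^\otimes\longrightarrow\Pres^\otimes
\]
sends $(\sigma_i)_{i\in I}$ to $(\Rep(P_{\sigma_i}))_{i\in I}$.
It sends arrows to restrictions, base changes and external products.

\emph{Step 2: passing to subcategories.}
By Lemma~\ref{lem:based} and Proposition~\ref{prop:restrict}, all of these functors preserve the subcategories $\calZ(\sigma)$.
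Each $\calZ(\sigma)$ is presentable by Lemma~\ref{lem:based}(2), and its inclusion is a monomorphism in $\Pres_S$.
So the composite restricts to a functor $\calJ\to\Pres^\otimes$ over $\Aff^\op\times\Fin_*$ that sends $(\sigma_i)$ to $(\calZ(\sigma_i))$.

\emph{Step 3: localizing.}
The first vertex functor $\calJ\to B^\otimes$ is a map of cocartesian fibrations over $\Aff^\op\times\Fin_*$.
On each fiber it is the localization at the based maps, by Observation~\ref{obs:sections}.
Hence it is itself the localization at these maps \cite[Proposition 2.1.4]{Hin16}.
The functor of Step~2 inverts them by Lemma~\ref{lem:based}(2), so it descends to $\calZ\colon B^\otimes\to\Pres^\otimes$.

Every cocartesian edge of $B^\otimes$ is equivalent to the image of an arrow of $\calJ$ over $[0]$.
For $b,b'\in B_0(S)$, equifiberedness says that $P_{b+b'}\simeq P_b\times_SP_{b'}$ and that the fiber over the unit is $S$.
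So $\calZ$ preserves cocartesian edges by Lemma~\ref{lem:kunneth}.

Statement (1) holds by construction.
For $f\colon b\to b'$ the functor $\calZ(f)$ is the composite of restrictions
\[
\Rep(P_b)\xleftarrow{\ \simeq\ }\{\text{colimits of the }L_fF\}\longrightarrow\Rep(P_{b'}).
\]
It sends $LF$ to the restriction of $L_fF$, whose underlying object is $t_\sharp s^*F$ by Lemma~\ref{lem:lfib}.
This proves (2).
\end{proof}

\section{Stable maps}

We now construct the map $\Stab^X\to\Stab$ and check the hypotheses of Theorem~\ref{thm:linearize}.
Throughout, $X$ is a smooth projective complex variety.

\subsection{Cospans of curves}

\subsubsection*{Recollection on curves}
A \emph{prestable curve} over $S\in\Aff$ is a proper flat derived algebraic space over $S$ whose geometric fibers are connected nodal curves.
Markings are disjoint sections through the smooth locus.
We use the following standard facts; see \cite{Knu83,BM96,Beh97} for the classical statements and \cite{STV15,PY20} for the derived ones.
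\begin{enumerate}
\item[(C1)] The stack of marked prestable curves is the classical smooth Artin stack $\mathfrak{M}_{g,n}$.
The stack $\RM_{g,n}(X,\beta)$ of stable maps is a proper quasi-smooth derived Deligne--Mumford stack.
For given $g$, $n$ and degree, it is non-empty for only finitely many $\beta$.
\item[(C2)] Identifying pairs of markings in a disjoint union of prestable curves gives a disjoint union of prestable curves.
This \emph{clutching} is a colimit in derived algebraic spaces and commutes with base change.
(\'Etale locally on the result it is a pushout along closed immersions, as in \cite[\S16.1]{SAG}.)
\item[(C3)] For $2g-2+n>0$, a marked prestable curve has a contraction $C\to C^\st$ onto a stable curve, unique up to unique isomorphism.
It has connected fibers and commutes with base change.
\item[(C4)] At a curve $C$, a smooth chart of $\mathfrak{M}_{g,n}$ has local parameters $t_\nu$ that smooth the nodes $\nu$ of $C$; they are part of a regular system of parameters.
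Clutching maps are finite and unramified, and the branch along which a given set of nodes is cut is defined by the corresponding $t_\nu$.
The parameter of a node of $C^\st$ pulls back to a unit times the product of the $t_\nu$ over the nodes $\nu$ that separate its two sides within its preimage.
\end{enumerate}

\begin{defn}
A \emph{curve cospan} over $S$ is a cospan $A\to C\leftarrow A'$ of derived algebraic spaces over $S$ that is, \'etale locally on $S$, a finite disjoint union of cospans of the following two kinds.
In both, $A$ and $A'$ consist of $a$ and $b$ copies of $S$.
\begin{enumerate}
\item $C$ is a prestable curve of genus $g$ marked by $A\sqcup A'$. We require that $2g-2+a+b>0$, or else that $g=0$ and $a+b=2$.
\item $C=S$ and $a+b=2$. We call this a \emph{strand} and give it genus $0$.
\end{enumerate}
A component with $g=0$ and $a+b=2$ is called \emph{cylindrical}.
Strands with $(a,b)=(1,1)$, $(0,2)$ and $(2,0)$ are called \emph{identities}, \emph{cups} and \emph{caps}.
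\end{defn}

A string of consecutive curve cospans determines a graph in each geometric fiber.
Its vertices are the components of the cospans and its edges are the intermediate markings.
We call the string \emph{composable} if no connected component of this graph is a cycle of cylindrical vertices.

The number $2g-2+a+b$ is additive under gluing.
So each connected component of the graph of a composable string either has positive total, or is a path of cylindrical vertices.
To form the iterated pushout we first collapse the paths of strands and then apply (C2).
Hence the pushout exists, is again a curve cospan, and commutes with base change.

Let $\Tw[n]$ be the poset of intervals $(i\leq j)$ in $[n]$, ordered by inclusion.

\begin{defn}
Let $\Curv_n(S)$ be the space of diagrams $(C_{ij})$ of shape $\Tw[n]$ in derived algebraic spaces over $S$ such that:
\begin{itemize}
\item each $C_{ii}\to C_{ij}\leftarrow C_{jj}$ is a curve cospan;
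\item for $i\leq j\leq k$ the cospans $C_{ij}$ and $C_{jk}$ are composable, and $C_{ik}$ is their pushout over $C_{jj}$.
\end{itemize}
Let $\Stab^X_n(S)$ be the space of diagrams in derived algebraic spaces over $S\times X$ whose underlying diagram lies in $\Curv_n(S)$ and in which every one-dimensional component of every $C_{ij}$ is a stable map.
We write $\Stab$ for the case where $X$ is a point.
\end{defn}

These spaces are natural in $[n]$ and $S$ and satisfy \'etale descent.
Disjoint union is a coproduct, so it makes $\Curv$ and $\Stab^X$ into commutative monoids in simplicial stacks.
Forgetting the map to $X$ gives a map of commutative monoids $\Stab^X\to\Curv$.
By the universal property of pushouts, an $n$-simplex of either one is the same as a composable string of $n$ one-simplices.

\subsubsection*{Stabilization}
The stack $\Curv_n$ is, \'etale locally, a product of stacks $\mathfrak{M}_{g,m}$ and points.
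It is therefore smooth and classical, and so is its open substack $\Stab_n$.
Hence a map $\Curv\to\Stab$ may be defined on classical test schemes.

Given a curve cospan, contract each cylindrical component to a strand and stabilize every other component.
This commutes with disjoint union.
It also commutes with composition.
Indeed, contracting the pieces of a glued curve only contracts unstable parts of it, and the result is stable, so the uniqueness in (C3) applies.
All of these compatibilities are unique and hence coherent.
We obtain maps of commutative monoids
\[
\st\colon\Curv\longrightarrow\Stab
\qquad\text{and}\qquad
q\colon\Stab^X\longrightarrow\Curv\xrightarrow{\ \st\ }\Stab.
\]

\subsection{Equifiberedness}

There are two ways to take a stable map apart: along a disjoint union and along a composition.
In both cases it is enough to take the underlying curve apart.

\begin{prop}\label{prop:stab}
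The map $q$ is an equifibered and integrable relative category.
\end{prop}
\begin{proof}
Let $C\in\Stab^X_n(S)$ and let $I$ be a finite set.
The interval $(0\leq n)$ is terminal in $\Tw[n]$, and coproducts of algebraic spaces are disjoint and universal.
So writing $C$ as a sum indexed by $I$ amounts to partitioning $C_{0n}$ into open and closed subspaces indexed by $I$.
(This is the argument of \cite[\S2.3]{BS22}.)
The same holds for $q(C)$.
The contraction $C_{0n}\to C_{0n}^\st$ is proper and surjective with connected fibers, so it induces a bijection on such partitions.
Thus the square in Definition~\ref{defnA:eqf} induces equivalences on horizontal fibers, and $q$ is equifibered.

A string of $1$-simplices in $\Stab^X$ is composable if and only if its stabilization is.
So every string lying over a simplex $\sigma$ of $\Stab$ is composable, which says that the pullback of $q$ along $\sigma$ is a category object.

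The fiber of $q_0$ over a finite \'etale cover $A\to S$ is the Weil restriction of $X\times A$ to $S$.
This is a smooth projective $S$-scheme.
To treat $q_1$, decompose $\Stab^X_1$ by the total degree of the map with respect to an ample line bundle.
Over a connected component of $\Stab_1$, each piece is a finite union of quotients, by finite groups, of products of stacks $\RM_{g,m}(X,\beta)$ and copies of $X$.
By (C1) it is a proper quasi-smooth Deligne--Mumford stack.
The components of $\Stab_1$ are smooth and proper Deligne--Mumford stacks.
So the map from each piece is proper and quasi-smooth, and in particular of finite Tor-amplitude.
\end{proof}

\begin{rem}
If we forbid cylindrical components with two outputs, then every string is composable and the Segal condition holds.
The $1$-simplices are freely generated by the connected ones, and composition is equifibered by the argument above.
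So this part of $\Stab^X$ is an $\infty$-properad as in \cite{BS22}, internal to stacks.
We keep the cups because they yield the self-duality of $\calQ(X)$.
\end{rem}

\begin{lem}\label{lem:culf}
For $n\geq1$ the long edge induces an equivalence $\Stab^X_n\simeq\Stab^X_1\times_{\Curv_1}\Curv_n$.
\end{lem}
\begin{proof}
A map from the diagram $(C_{ij})$ to $X$ is the same as a map from its terminal object $C_{0n}$.
Cutting a curve does not change the normalizations of its irreducible components, nor their special points.
So $C_{0n}\to X$ is stable if and only if every $C_{ij}\to X$ is.
\end{proof}

In the terminology recalled in \cite[\S2.2]{BS22}, the map $\Stab^X\to\Curv$ is CULF, which is the analogue of equifiberedness for the simplex category.
It follows that
\begin{equation}\label{eq:basechange}
W_\bullet(q)\simeq\Stab^X_1\times_{\Curv_1}W_\bullet(\st).
\end{equation}
This reduces the Conduch\'e condition to a statement that does not involve $X$.

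\subsection{The Conduch\'e condition}

Write $W_\bullet=W_\bullet(\st)$.
We first describe the fibers of $w_r\colon W_r\to W_{-1}$.

\subsubsection*{Seams and cuts}
A closed point $z$ of $W_{-1}$ consists of a curve cospan $C$ over $\bbC$, a $2$-simplex $(D,D')$ of $\Stab$ with middle set $M$, and an isomorphism $C^\st\cong D\sqcup_MD'$.
We call a point $e\in C^\st$ a \emph{seam} if it lies in the image of $M$.

The points of $M$ over a seam $e$ are joined by cups of $D$ and caps of $D'$ into a path $m_1,\dots,m_l$.
They do not form a cycle, because $(D,D')$ is composable.
Each end of the path leads either to a stable component or to an outer marking.
Accordingly $e$ is a node, a marking or a strand.
Choose a direction on the path.
Put $\varepsilon_j=+$ if it passes through $m_j$ from $D$ to $D'$, and $\varepsilon_j=-$ otherwise.
These signs alternate.

The preimage of $e$ in $C$ is either a point or a tree of rational curves with two distinguished ends.
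Let $x_0,\dots,x_k$ be the two ends together with the nodes that separate them, listed in the chosen direction.
If the preimage is a point, then $k=0$.
The $x_i$ are all nodes of $C$ if and only if $e$ is a node of $C^\st$.

For a subset $K\subset[k]$ let $\Pi_e(K)$ be the set of tuples $(i_1\leq\dots\leq i_l)$ in $K$.
We order it coordinatewise, reversing the order in those coordinates where $\varepsilon_j=-$.
Put $\Pi=\prod_e\Pi_e([k])$, where $k$ depends on $e$.

\begin{lem}\label{lem:fiber}
The fiber of $W_\bullet$ over $z$ is the nerve of the finite poset $\Pi$.
Moreover, $\Pi_e(K)$ is weakly contractible whenever $K$ is non-empty.
\end{lem}
\begin{proof}
A point of $W_r$ over $z$ is a decomposition of $C$ into $r+2$ consecutive cospans that stabilize to $D,\id_M,\dots,\id_M,D'$.
Such a decomposition has no automorphisms and is determined by the places at which $C$ is cut.
These are given by an index $i_j^h\in[k]$ for each seam, each $m_j$ over it, and each level $0\leq h\leq r$.
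A piece between two equal indices is a strand, as is a piece between an outer marking and a cut at that marking.

The only constraint is that the cuts occur in the order of the path.
That is, $i^h_j$ is weakly increasing in $h$ if $\varepsilon_j=+$ and weakly decreasing if $\varepsilon_j=-$, and $i_j^h\leq i_{j+1}^{h'}$ for all $h$ and $h'$.
Since the signs alternate, the last condition follows from its cases with $h=h'$.
So the decompositions are exactly the chains $\pi_0\leq\dots\leq\pi_r$ in $\Pi$.
Faces omit a level and degeneracies repeat one.

For the second claim, replacing $i_1$ by $\min K$ is an order-preserving retraction of $\Pi_e(K)$ that is comparable with the identity.
Its image is the analogous poset of $(l-1)$-tuples.
We conclude by induction on $l$.
\end{proof}

\begin{prop}\label{prop:conduche}
The maps $\st$ and $q$ are Conduch\'e.
\end{prop}
\begin{proof}
By \eqref{eq:basechange} it suffices to treat $\st$.
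We work over one connected component of $\Stab_2$.

\emph{Step 1: local equations.}
For $r\geq0$ the degeneracy $\Stab_2\to\Stab_{r+2}$ is an open and closed immersion.
So $W_r$ is a union of connected components of $\Curv_{r+2}$.
There are finitely many of these, as one only has to decide which cylindrical components are strands.
By (C4) each of them is finite and unramified over $\Curv_1$.
The same holds for $W_{-1}$, which is a base change of $\Stab_2\to\Stab_1$.
Hence $w_r$ is finite and unramified.

Fix $z$ as above, and let $\widehat R$ be the completed local ring of a smooth chart of $\Curv_1$ at $C$.
It is flat over the polynomial ring $R=\bbC[t_\nu]$ on the nodes of $C$.
By (C4), the branch of $W_{-1}$ through $z$ is the derived zero locus of the monomials
\[
\tau_e=t_{x_0}\cdots t_{x_k},\qquad e\text{ a seam that is a node of }C^\st.
\]
These involve disjoint sets of variables, so they form a regular sequence and $W_{-1}$ is classical.

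For $\pi\in\Pi$ let $N(\pi)$ be the set of nodes of $C$ at which $\pi$ cuts.
Again by (C4), the branch of $W_r$ through a chain $\pi_0\leq\dots\leq\pi_r$ is defined by the $t_\nu$ with $\nu\in\bigcup_hN(\pi_h)$.
The completion at $z$ of the complex $0\to\calO\to w_{0*}\calO\to w_{1*}\calO\to\cdots$ is therefore obtained by applying $\widehat R\otimes_R-$ to
\begin{equation}\label{eq:complex}
0\to R/(\tau_e)_e\to\prod_{\pi_0}R/(t_\nu:\nu\in N(\pi_0))\to\prod_{\pi_0\leq\pi_1}R/(t_\nu:\nu\in N(\pi_0)\cup N(\pi_1))\to\cdots.
\end{equation}

\emph{Step 2: exactness.}
The complex \eqref{eq:complex} is graded by monomials.
Fix a monomial, and let $J$ be the set of nodes whose variables occur in it.
For each seam let $K_e\subset[k]$ be the set of those $i$ for which $x_i\notin J$.
The monomial is non-zero in the factor indexed by a chain if and only if that chain lies in
\[
\Pi_J:=\prod_e\Pi_e(K_e).
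\]
It is non-zero in $R/(\tau_e)_e$ if and only if every $K_e$ is non-empty.

If some $K_e$ is empty, the graded piece is zero.
Otherwise it is the augmented cochain complex of the nerve of $\Pi_J$, which is exact by Lemma~\ref{lem:fiber}.
So \eqref{eq:complex} is exact.
As $z$ was arbitrary, $\calO\to\Tot\,w_{\bullet*}\calO$ is an equivalence on $W_{-1}$.

\emph{Step 3: base change.}
The normalized complex of $w_{\bullet*}\calO$ involves only strictly increasing chains.
On a quasi-compact open substack of $W_{-1}$ the number of nodes is bounded, and hence so is the length of such a chain.
There the totalization is a finite limit, and it is preserved by every exact functor.

Now let $T\to W_{-1}$ be any map from an affine derived scheme, and let $E\in\QCoh(T)$.
This map lands in a quasi-compact open substack.
Pull back to $T$ and tensor with $E$.
The maps $w_r$ are affine, so they satisfy base change and the projection formula.
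We obtain an equivalence $E\simeq\Tot\,w_{\bullet*}w_\bullet^*E$ on $T$.
This is the unit of the adjunction whose left adjoint is the functor in Definition~\ref{defn:conditions}(3).
So that functor is fully faithful.
\end{proof}

\subsection{The categorified theory}\label{subsec:main}

Propositions~\ref{prop:stab} and~\ref{prop:conduche} together prove Theorem~\ref{thmA:lax}.

\begin{defn}
Let $\calQ(X)$ be the $\infty$-category of representations of the fiber of $q$ over the one-point set in $\Stab_0(\bbC)$.
\end{defn}

This fiber is a category object with stack of objects $X$.
Its stack of morphisms is
\[
X\sqcup\coprod_{\beta\neq0}\RM_{0,2}(X,\beta),
\]
where the first summand consists of the strands.

\begin{proof}[Proof of Theorem~\ref{thmA:main}]
Apply Theorem~\ref{thm:linearize} to $q$.
Statement (1) follows from Lemmas~\ref{lem:free} and~\ref{lem:kunneth}.
The fiber of $q_1$ over a connected stable curve with labelled markings is $\coprod_\beta\RM_{g,a+b}(X,\beta)\times_{\Mb_{g,a+b}}S$.
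So statement (2) is Theorem~\ref{thm:linearize}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA:cohft}]
The cup and the cap are invariant under exchanging their two markings.
The two zigzag composites are paths of strands, so they are composable and give identities.
Hence $\calZ$ sends the cup and the cap to a $\Sigma_2$-invariant self-duality of $\calQ(X)$.
Let $\gamma$ be the value of the cup.

Regard the universal curve over $\Mb_{g,n}$ as a cospan with $n$ inputs and no outputs.
Then $\calZ$ gives functors $\calQ(X)^{\otimes n}\to\QCoh(S)$, natural in $S\to\Mb_{g,n}$ and equivariant for relabelling.
Let $\calZ_{g,n}$ be their limit.
Its value on free objects is given by Theorem~\ref{thmA:main}(2) and Lemma~\ref{lem:sharp}.

Finally, a curve obtained by clutching two inputs is the composite of the unglued curve with the sum of a cup and identities.
This defines a $2$-simplex of $\Stab$ over the source of $\xi$, or of $\rho$.
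Applying $\calZ$ to it and passing to the limit over $S$ gives the two gluing equivalences.
\end{proof}

\begin{rem}
Consider a single seam that is a node and has one preimage in $M$.
In each class $\beta$, the normalized complex of Proposition~\ref{prop:conduche} has in degree $r$ the stable maps with $r$ non-constant two-pointed rational curves inserted at the node.
The alternating sum of these terms is the geometric series that inverts the quantum $K$-metric in \cite{Giv00,Lee04}.
In Corollary~\ref{corA:cohft} this series is absorbed into the copairing of $\calQ(X)$.
\end{rem}

\end{document}
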